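# A Short Computation of the LMO Invariant for Manifolds of Large First Betti Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habegger and Thompson proved that $Z^{LMO}(M)=1$ when $b_1(M)>3$, and that $Z^{LMO}(M)$ is a universal power series in the Lescop invariant when $b_1(M)=3$. We give an elementary proof which treats all such manifolds at once. It uses no Milnor invariants, no connected sum formula and no diagonalization of the linking matrix. The method also recovers the theorem of Beliakova and Habegger for $b_1(M)=2$.

## 1. Introduction

In [LMO], Le, Murakami and Ohtsuki used the Kontsevich integral of a surgery link to define an invariant $Z^{LMO}(M)$ of closed, connected, oriented 3-manifolds. For homology spheres it contains every rational finite type invariant. When the first Betti number $b_1(M)$ is positive, it reduces to classical topology.

The first result of the latter kind is due to Habegger [H], and is the theorem proved in Sections 2 and 3 of Habegger and Thompson [HT]. For $b_1(M)=3$, let $u_1,u_2,u_3$ be a basis of $H^1(M;\mathbb Z)$. The Lescop invariant [L] is then

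$$\lambda_M=|\mathrm{Tor}\,H_1(M)|\cdot\big((u_1\cup u_2\cup u_3)[M]\big)^2 .$$

**Theorem 1.**

*(i) If $b_1(M)>3$, then $Z^{LMO}(M)=1$.*

*(ii) If $b_1(M)=3$, then $Z^{LMO}(M)=\sum_n\lambda_M^n\gamma_n$. The elements $\gamma_n\in A_n(\emptyset)$, defined in (2.3), are non-zero and independent of $M$.*

The proof in [HT], the only earlier one we know, has three stages. Three-component links are handled by counting vertices, using the closure formula for string links and the Habegger–Masbaum theorem [HM] on Milnor invariants. Links with diagonal linking matrix are then compared with split links, to which the connected sum formula applies. The general case is reached by stable diagonalization of integral symmetric forms.

We need neither these stages nor these four results. We split off only the kernel of the linking matrix and apply the vertex count of [HT] once, to the whole link. This proves (i) immediately. In case (ii) it shows that the components outside the kernel contribute only a determinant. We may therefore add such components freely, and we use them to unknot and unlink two of the others. The cup product is then read off from a word in a free group of rank two.

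**Remark.** The introduction of [HT] lists two further statements, quoted from other papers: the case $b_1(M)=2$ [BeHa] and the case $H_1(M)=\mathbb Z$ ([GH], extended in [Li]). We reprove the first. We do not treat the second, nor the heuristic results of [HT] on Rozansky–Witten theory.

Besides the vertex count, several ingredients have precedents. The identity in Lemma 1 is known from [LMO] and [BGRT]; we prove it by the cycle expansion familiar from MacMahon's master theorem. Lemma 2(a) is a direct check of the lowest non-trivial case of [HM], and Lemma 2(b) is a form of the classical relation between cup products and commutators. Changing crossings by surgery is a standard device [R], used here to carry out link homotopies in the sense of [Mi]. We cut links open into bottom tangles, as in [CHM]. The degree one part of $Z^{LMO}$ was computed for arbitrary linking matrices in [CM].

Section 2 recalls the definitions and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, treats $b_1(M)=2$.

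## 2. The Invariant $Z^{LMO}(M)$

Let $\mathcal B(l)$ be the completed $\mathbb Q$-algebra of vertex-oriented uni-trivalent graphs modulo the AS and IHX relations, with legs (univalent vertices) labelled in $\{1,\dots,l\}$. The product is disjoint union, and the degree is half the number of vertices. Graphs without legs form the algebra $A(\emptyset)$, with degree $n$ part $A_n(\emptyset)$. We write $I_{ij}$ for the *strut*, a single edge with labels $i,j$, and $Y_{ijk}$ for the *tripod* with labels $i,j,k$. By AS, a tripod with a repeated label is zero.

Averaging over all orders of attachment of the legs gives a coalgebra isomorphism $\chi$ from $\mathcal B(l)$ to the space of diagrams on $l$ intervals [B].

Let $M$ be obtained by surgery on an oriented framed link $L=L_1\cup\dots\cup L_l$. Place $L$ so that the part below some horizontal plane is a row of $l$ standard cups, one on each component, all oriented alike. The part above is a tangle of arcs $T=T_1\cup\dots\cup T_l$. Bracket its end points in pairs, and bracket the pairs from the left.

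Let $Z^K$ be the framed Kontsevich integral, and $\nu$ its value on the zero-framed unknot. We use only the following basic facts (see [LM], [O]).

1) $Z^K$ respects stacking and juxtaposition. A cup or cap contributes $\nu^{1/2}$. A crossing contributes $\exp(\pm\xi/2)$, where $\xi$ is the chord joining its strands. Deleting a component amounts to discarding the diagrams which touch it.

2) The values of $Z^K$ are group-like.

3) The degree one part of $Z^K$ records the linking numbers and half the framings.

By 1), the element $Z^K(L)\nu^{\otimes l}$ used in [LMO] is the closure of $\chi(z(T))$, where

$$z(T)=\chi^{-1}\big(Z^K(T)\,(\nu^{3/2})^{\otimes l}\big).$$

Let $\Lambda$ be the linking matrix of $L$. By 2) and 3),

$$z(T)=\exp(Q+R),\qquad Q=\tfrac12\sum_{i,j}\Lambda_{ij}I_{ij},\tag{2.1}$$

where $R$ is a series of connected graphs, each having a trivalent vertex.

For a graph $D$ with exactly $2n$ legs of each label, let $\langle D\rangle_n\in A(\emptyset)$ be the sum over all ways of gluing equally labelled legs in pairs, with each vertex-free circle replaced by the factor $-2n$. For other graphs put $\langle D\rangle_n=0$. If $D$ has $t$ trivalent vertices, then $\langle D\rangle_n$ has degree $t/2$.

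Let $N_n(L)$ be the part of $\langle z(T)\rangle_n$ of degree at most $n$. This is the element written $i_n(Z^K(L)\nu^{\otimes l})$ in [HT]; see [Le, §3] or [BGRT] for this form of the definition. The series $Z^{LMO}(M)$ has constant term $1$. For $n\ge1$, its degree $n$ part $Z_n^{LMO}(M)$ is the degree $n$ part of

$$\frac{N_n(L)}{N_n(U_+)^{b_+}\,N_n(U_-)^{b_-}}.\tag{2.2}$$

Here $U_\pm$ is the unknot with framing $\pm1$, and $\Lambda$ has $b_+$ positive and $b_-$ negative eigenvalues.

Finally, using the labels $1,2,3$, put $\gamma_0=1$ and

$$\gamma_n=\Big\langle \frac{Y_{123}^{2n}}{(2n)!}\Big\rangle_n .\tag{2.3}$$

These are the elements of [HT], and they are non-zero for the reason indicated there. Let $\Theta$ be the graph obtained by gluing two copies of $Y_{123}$. The relations preserve the number of vertices in each component, so discarding graphs which have a component with more than two vertices projects $A(\emptyset)$ onto the polynomial ring $\mathbb Q[\Theta]$. A gluing in (2.3) survives exactly when its three pairings of the tripods coincide. There are $(2n-1)!!$ such gluings, so $\gamma_n$ projects to $\Theta^n/(2^nn!)\neq0$.

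## 3. Proof of Theorem 1

Put $b=b_1(M)$ and fix $n\geq1$. The matrix $\Lambda$ presents $H_1(M)$, and its kernel is a direct summand of $\mathbb Z^l$ of rank $b$. Every change of basis of $\mathbb Z^l$ is realized by sliding, reorienting and renumbering components. So we may assume that

$$\Lambda=0_b\oplus B,\qquad |\det B|=|\mathrm{Tor}\,H_1(M)|.\tag{3.1}$$

We index $B$ by $b+1,\dots,l$. An empty determinant is $1$.

### 3.1 Counting Vertices

Consider a graph in the expansion of (2.1) which contributes to $N_n(L)$. It has $t\le 2n$ trivalent vertices, and it has $2nb$ legs with labels at most $b$. By (3.1), none of these legs lies on a strut, so each is adjacent to a trivalent vertex. Hence

$$2nb\le 3t\le 6n .$$

For $b>3$ this is impossible, so $N_n(L)=0$. This proves (i).

For $b=3$ equality holds throughout. Thus there are $2n$ trivalent vertices, each carrying three legs with labels at most $3$. In other words, the graph is $\pm Y_{123}^{2n}$ times a product of struts. If $y$ is the coefficient of $Y_{123}$ in $R$, we obtain

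$$N_n(L)=y^{2n}\,\langle e^Q\rangle_n\,\gamma_n ,\tag{3.2}$$

where the bracket is taken over the labels greater than $3$. It remains to compute the two numbers $\langle e^Q\rangle_n$ and $y$.

### 3.2 The Struts

**Lemma 1.** *For any symmetric matrix $B$, one has $\big\langle\exp\big(\tfrac12\sum B_{ij}I_{ij}\big)\big\rangle_n=\det(-B)^n$.*

*Proof.* Allow any number of legs of each label, and give a weight $s_j$ to each glued pair with label $j$. We want the coefficient of $\prod_j s_j^n$ in the resulting sum. Put $S=\mathrm{diag}(s_j)$.

A gluing arranges the struts in cycles. There are $2^{k-1}(k-1)!$ ways to join $k$ numbered, directed struts into one cycle. After summing over labels, each has weight $-2n\cdot2^{-k}\,\mathrm{tr}\,(SB)^k$. By the exponential formula [S, §5.1], the sum over all gluings is

$$\exp\Big(-n\sum_{k\ge1}\frac{\mathrm{tr}\,(SB)^k}{k}\Big)=\det(1-SB)^n .$$

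The polynomial $\det(1-SB)$ has degree at most one in each $s_j$, and its coefficient of $\prod_js_j$ is $\det(-B)$. The lemma follows. ∎

In particular, $N_n(U_\pm)$ has constant term $(\mp1)^n$, so the denominator of (2.2) has constant term $(-1)^{nb_+}$. Only this term matters, since (3.2) is homogeneous of degree $n$. As $(-1)^{b_+}\det(-B)=|\det B|$, we have, for $b=3$,

$$Z_n^{LMO}(M)=\big(|\mathrm{Tor}\,H_1(M)|\;y^2\big)^n\gamma_n .\tag{3.3}$$

### 3.3 The Tripods

Formula (3.3) holds for every presentation satisfying (3.1), so we may choose a convenient one. The construction needs only $b\ge2$.

A self-crossing of a component can be switched without changing $M$, at the cost of adding a $\pm1$-framed circle around the two strands. Choose the circle so that the strands pass through it in opposite directions. Then (3.1) persists, with $B$ replaced by $B\oplus(\pm1)$. The new circle is pulled down to the plane and becomes the last arc of $T$.

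By such switches and ambient isotopy, make $T_1$ a standard cap. Its complement has fundamental group $\mathbb Z$, and $\mathrm{lk}(L_1,L_2)=0$, so $T_2$ is homotopic in this complement to a standard cap. A generic homotopy consists of isotopies and self-crossing switches. So we may assume that *$T_1$ and $T_2$ are two standard caps side by side*.

The complement of $T_1\cup T_2$ now has free fundamental group on meridians $x_1,x_2$. Each arc $T_j$, $j\ge3$, determines a word $w_j$ in this group. The exponent sums of $w_j$ are linking numbers, and so vanish. Hence $w_j$ is a product of conjugates of $[x_1,x_2]^{\pm1}$. Let $m_j$ be the sum of the exponents $\pm1$ in this product.

Let $\mu_j$ be the meridian of $L_j$. Let $u_1,\dots,u_b$ be the basis of $H^1(M;\mathbb Z)$ defined by $u_i(\mu_j)=\delta_{ij}$.

**Lemma 2.** *(a) The coefficient of $Y_{12j}$ in $R$ is $\pm m_j$, with a sign independent of $j$.*

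*(b) The class $u_1\cup u_2$ is Poincaré dual to $\pm\sum_{j\ge3} m_j\mu_j$.*

*Proof.* (a) By fact 1) and (2.1), we want the coefficient of $Y_{12j}$ in $z(T_1\cup T_2\cup T_j)$. Changing a self-crossing or the framing of $T_j$ alters the degree two part of $Z^K$ by two-chord diagrams in which one chord has both ends on $T_j$. Such a diagram misses $T_1$, misses $T_2$, or equals $\chi(I_{12}I_{jj})$. So the coefficient depends only on $w_j$.

We may therefore compute it on three standard caps placed on top of the pure braid $w_j(\alpha_1,\alpha_2)$. Here $\alpha_i$ carries the initial end of $T_j$ once around that of $T_i$, along the loop $x_i$. By fact 3), $Z^K(\alpha_i)=1+\xi_{ij}+\cdots$, where $\xi_{ij}$ is the chord joining these two strands. Any conjugate of $[\alpha_1,\alpha_2]^{\pm1}$ thus has value $1\pm[\xi_{1j},\xi_{2j}]$ up to terms of degree at least three. Multiplying gives

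$$Z^K\big(w_j(\alpha_1,\alpha_2)\big)=1+m_j[\xi_{1j},\xi_{2j}]+(\text{degree}\ge3).$$

By the STU relation, the commutator is $\pm\chi(Y_{12j})$. The powers of $\nu$ add nothing in degree one, and only graphs with a single label in degree two.

(b) Disjoint discs spanning $L_1$ and $L_2$ define a map from the exterior of $L_1\cup L_2$ to $S^1\vee S^1\subset S^1\times S^1$, taking $x_1,x_2$ to the two circles. For $j\geq3$, make this map constant on each meridian disc of a tubular neighbourhood of $L_j$.

We extend it from the exterior of $L$ over the surgery tori $D^2\times S^1$. For $j=1,2$, its boundary values depend only on the $S^1$ coordinate, so it extends with values in $S^1\vee S^1$. For $j\ge3$, its boundary values depend only on the $\partial D^2$ coordinate and describe the loop $w_j$. The 2-cell of the torus is attached along $[x_1,x_2]$, so $w_j$ bounds a map $d_j\colon D^2\to S^1\times S^1$ of degree $m_j$ over that cell. Extend by $d_j$ on each slice $D^2\times\{\mathrm{pt}\}$.

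We obtain $f\colon M\to S^1\times S^1$, whose two coordinates represent $u_1$ and $u_2$. The fibre over a regular value $q\notin S^1\vee S^1$ is dual to $u_1\cup u_2$, and equals

$$f^{-1}(q)=\bigcup_{j\ge3}d_j^{-1}(q)\times S^1 .\tag{3.4}$$

Counted with signs, it consists of $m_j$ parallel copies of $\mu_j$ for each $j$. ∎

For $b=3$, Lemma 2 gives $y=\pm m_3$ and

$$(u_1\cup u_2\cup u_3)[M]=\pm u_3\Big(\sum_j m_j\mu_j\Big)=\pm m_3 .$$

So (3.3) reads $Z_n^{LMO}(M)=\lambda_M^n\gamma_n$. This completes the proof of Theorem 1. ∎

## 4. Manifolds with $b_1(M)=2$

Let $c$ be the intersection of two transverse closed surfaces whose classes generate $H_2(M)$, and let $c'$ be its parallel in the framing they define. In this case the Lescop invariant is $\lambda_M=-|\mathrm{Tor}\,H_1(M)|\,\mathrm{lk}_M(c,c')$; see [L, T5.2].

**Theorem 2** ([BeHa]). *If $b_1(M)=2$, then $Z^{LMO}(M)=\sum_n(-\lambda_M)^n\gamma_n$.*

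*Proof.* Use the presentation of Section 3.3, and let $m$ be the column vector $(m_j)_{j\ge3}$. We may take $c$ and $c'$ to be two nearby fibres (3.4). They consist of parallel meridians, which are unlinked in $S^3$. After surgery, disjoint copies of $\mu_i$ and $\mu_j$ have linking number $-(B^{-1})_{ij}$. Hence

$$\lambda_M=|\det B|\;m^TB^{-1}m .$$

Next we count vertices, as in [BeHa]. Consider a graph occurring in $R$, with $t$ trivalent vertices and $k$ legs labelled $1$ or $2$. We claim that $k\le2t$, with equality only for the tripods $Y_{12j}$. For $t=1$ this follows from AS. For $t\ge2$, connectedness gives $k\le t+2\le 2t$. Equality would require a tree with four legs, all labelled $1$ or $2$, and by AS both labels would occur. Such a term would also occur in $\log z(T_1\cup T_2)$. But $T_1$ and $T_2$ are separate caps, so no term of this logarithm carries both labels.

A graph contributing to $N_n(L)$ has $4n$ legs labelled $1$ or $2$, none on a strut, and at most $2n$ trivalent vertices. By the claim and Lemma 2(a),

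$$N_n(L)=\Big\langle \frac{\big(\sum_jm_jY_{12j}\big)^{2n}}{(2n)!}\;e^Q\Big\rangle_n .$$

Glue the legs with labels $j\ge3$ first, using the weights $s_j$ of Lemma 1. The struts form cycles, together with $n$ possibly empty chains which pair off the third legs of the tripods. Fix this pairing. The cycles contribute $\det(1-SB)^n$, as before. There are $2^rr!$ ways to string $r$ numbered, directed struts between two given tripods, so each chain contributes $\sum_{r\ge0}m^T(SB)^rSm$. The total is $P^n$, where

$$P=\det(1-SB)\;m^T(1-SB)^{-1}Sm=-\det\begin{pmatrix}0&m^T\\ Sm&1-SB\end{pmatrix}.$$

Again $P$ has degree at most one in each $s_j$. Its coefficient of $\prod_js_j$ is $-\det(-B)\,m^TB^{-1}m$. What remains is the sum over three pairings of the $2n$ tripods, divided by $(2n)!$, and this is $\gamma_n$. Thus

$$N_n(L)=\big(-\det(-B)\;m^TB^{-1}m\big)^n\gamma_n .$$

Dividing by $(-1)^{nb_+}$ gives the theorem. ∎

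**Remark.** The coefficients $\mathcal H_n$ of [BeHa] are therefore $(-1)^n\gamma_n$. That they agree with $\gamma_n$ up to sign was noted in [HT].
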